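\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\cross}{\operatorname{cr}}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}

\title{Self-crossings of chaotic billiard trajectories:\\ Limit laws for stadia and Sinai billiards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A trajectory of length $T$ in a chaotic billiard table of area $A$ crosses itself about $T^2/(\pi A)$ times. We determine the order and the limit law of the error for Bunimovich stadia and planar Sinai billiards. In a stadium the error has order $T\log T$, and its limit is an explicit negative multiple of a $\chi^2_1$ variable. For a Sinai billiard with infinite horizon the order is the same, and the limit is an explicit Gaussian quadratic form with one variable for each corridor. For finite horizon the order is $T$, and the limit is nondegenerate and not normal. The proofs use a multiresolution expansion of the crossing kernel.
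\end{abstract}

\section{Introduction}\label{S1}

Let $N_T$ be the number of self-crossings of a billiard trajectory of length $T$ in a table of area $A$. If the trajectory equidistributes, Crofton's formula gives the approximation $N_T\approx T^2/(\pi A)$. This count, resolved by crossing angle, is the starting point of the semiclassical argument of Sieber and Richter \cite{SR}. For geodesics on compact negatively curved surfaces, Lalley \cite{La} proved that the error in the quadratic law, divided by $T$, converges in distribution. As far as we know, neither the order of the error nor its limit law has been found for any chaotic billiard of finite area.

We solve this problem for stadia and Sinai billiards. The analogue of Lalley's theorem holds when the horizon is finite. It fails when the horizon is infinite, and it fails in every stadium. There the error has order $T\log T$ and is negative with probability tending to one.

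The sign has a simple heuristic explanation. Suppose that a trajectory in the stadium spends an excess time $W$ bouncing almost perpendicularly between the flat sides. These stretches cross the rest of the trajectory at the usual rate, but they hardly cross each other. So about $W^2/(\pi A)$ crossings are lost, and $W$ has order $\sqrt{T\log T}$.

For the proofs, we write $N_T-T^2/(\pi A)$ as a degenerate $V$-statistic of weakly dependent pieces of the trajectory. Its kernel is discontinuous, and the joint law of two pieces is singular. In the two anomalous cases the kernel is not square integrable either. A geometric argument identifies a kernel of finite rank whose subtraction restores square integrability. The remainder is expanded in a multiresolution series, and for two pieces at lag $d$ only the levels below $d/2$ are kept. These levels obey a second moment bound, and the discarded part is summable in $L_1$. No estimates on short returns are needed.

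Section~\ref{S2} reviews earlier work and states the results. Section~\ref{S3} provides the limit theorem for $V$-statistics that we need, and Section~\ref{S4} applies it to billiards. The proofs are collected in Section~\ref{S5}.

\section{Asymptotic distributions of self-crossing numbers}\label{S2}

\subsection{Survey of literature}

The closest result is Theorem~1.1 of Lalley \cite{La}, mentioned above. The representation of self-intersection numbers as $U$-statistics, and the observation that the kernel is degenerate under the Liouville measure, are taken from his paper. His proof uses symbolic dynamics over a finite alphabet, which the billiards considered here do not admit. His limit is obtained as a weak limit of Gaussian quadratic forms, and he remarks that it is probably not normal.

Phalempin \cite{Ph} adapted Lalley's law of large numbers to Sinai billiards. He also treated $\Z$-periodic tables, and P\`ene \cite{Pe} treated the planar Lorentz process. These tables have infinite area, and their crossing numbers are governed by the diffusion of the particle. Dong, Edsey, Iwai and Zaharescu \cite{DEIZ} count self-intersections in a square with small pockets. Numerical crossing statistics for chaotic tables can be found in M\"uller \cite{Mu}.

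Much more is known about additive functionals. The normalization $\sqrt{n\log n}$ was established by B\'alint and Gou\"ezel \cite{BG} for the stadium; see Lima, Matheus and Melbourne \cite{LMM} for the functional version. For the displacement under infinite horizon it was predicted by Bleher \cite{Bl} and proved by Sz\'asz and Varj\'u \cite{SV}. These theorems concern finitely many observables at a time, whereas the crossing kernel has infinite rank.

For $U$-statistics of dynamical data we refer to Borovkova, Burton and Dehling \cite{BBD} and Denker and Gordin \cite{DG}. In the degenerate case, Babbel \cite{Ba} and Leucht \cite{Le} replaced the eigenfunction expansion of the kernel by a wavelet expansion and bounded the truncation error uniformly in the sample size. We use this technique with a Haar-type expansion, together with the counting argument of Yoshihara \cite{Yos}. The theorems of \cite{Le} require locally Lipschitz kernels and do not cover crossing numbers.

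\subsection{Main results}

A particle moves at unit speed in a table $Q$ of area $A$ and is reflected elastically at $\partial Q$. Its initial position and direction are uniformly distributed. With $x(t)$ denoting its position, put
\[
N_T=\#\{(s,t): 0\le s<t<T,\ x(s)=x(t)\notin\partial Q,\ \dot x(s)\ne\pm\dot x(t)\},
\qquad c=\frac{2}{\pi A}.
\]
A \emph{Sinai table} is the complement in $\R^2/\Z^2$ of a finite nonempty family of convex scatterers with disjoint closures and $C^3$ boundaries of positive curvature. We consider three cases.
\begin{enumerate}
\item[(B1)] $Q$ is a stadium, formed by the rectangle $[0,\ell]\times[-1,1]$, $\ell>0$, and two half discs of radius one. Thus $A=\pi+2\ell$.
\item[(B2)] $Q$ is a Sinai table with unbounded free flights.
\item[(B3)] $Q$ is a Sinai table with bounded free flights.
\end{enumerate}
Throughout, $Z,Z_1,Z_2,\dots$ are independent standard normal variables. Under (B1), let $M_T$ be the number of passages through the vertical symmetry axis up to time $T$, and put
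\[
\Theta=\frac{4+3\log3}{4-3\log3}.
\]

\begin{thm}\label{t.stadium}
Under \textup{(B1)}, as $T\to\infty$,
\begin{equation}\label{parabola}
N_T=\frac{T^2}{\pi A}-\frac{\pi A}{16}\Bigl(M_T-\frac{4T}{\pi A}\Bigr)^2+O_P(T),
\end{equation}
and
\[
\frac{N_T-T^2/(\pi A)}{T\log T}\dto-\frac{2\Theta\ell^2}{\pi^2(\pi+2\ell)^2}\,Z^2 .
\]
\end{thm}

A \emph{corridor} of a Sinai table is a maximal open cylinder in $Q$ that is filled by parallel closed geodesics of the torus. Under (B2) there are finitely many corridors $\mathcal C_1,\dots,\mathcal C_{a_0}$, with $a_0\ge1$. Let $d_a$ be the width of $\mathcal C_a$, let $w_a\in\Z^2$ be a primitive vector parallel to it, and let $\vartheta_a$ be the direction of $w_a$. Define
\begin{equation}\label{Bsigma}
B_{ab}=|\sin(\vartheta_a-\vartheta_b)|-\frac{2}{\pi A},
\qquad \sigma_a^2=\frac{|w_a|\,d_a^2}{\pi A}.
\end{equation}

\begin{thm}\label{t.infinite}
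Under \textup{(B2)}, as $T\to\infty$,
\[
\frac{N_T-T^2/(\pi A)}{T\log T}\dto\frac12\sum_{a,b=1}^{a_0}B_{ab}\,\sigma_a\sigma_b\,Z_aZ_b .
\]
\end{thm}

This limit is never constant, because $B_{aa}=-c$. For a single disc of radius $r\in(\sqrt2/4,1/2)$ there are two corridors, and the limit is
\[
\frac{(1-2r)^2}{\pi A}\Bigl(Z_1Z_2-\frac{(Z_1+Z_2)^2}{\pi A}\Bigr),\qquad A=1-\pi r^2 .
\]

\begin{thm}\label{t.finite}
Under \textup{(B3)}, there are real numbers $\lambda_0,\lambda_1,\dots$ with $0<\sum_{k\ge1}\lambda_k^2<\infty$ such that
\[
\frac{N_T-T^2/(\pi A)}{T}\dto\lambda_0+\frac12\sum_{k\ge1}\lambda_k(Z_k^2-1).
\]
In particular, the limit has a density and is not normal.
\end{thm}

\begin{rem}
The numbers $\lambda_k$, $k\ge1$, are the eigenvalues of the Hilbert--Schmidt operator \eqref{hhat} below. We do not have a closed formula for them.
\end{rem}

\section{Degenerate $V$-statistics with discontinuous kernels}\label{S3}

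The constants $C<\infty$ and $\theta\in(0,1)$ may change from line to line. Let $(\xi_k)_{k\in\Z}$ be a stationary sequence with a countable alphabet. It is realized on a shift-invariant set $\Omega$ of sequences, with law $P$ and shift $S$. Put $X_i(\omega)=S^i\omega$ and $\Sigma_nf=\sum_{0\le i<n}f(X_i)$. The atoms of $\F_m=\sigma(\xi_k:|k|\le m)$ are called \emph{$m$-cylinders}, and we discard those of measure zero. For a function $h$ on $\Omega^2$, let $v_m(\omega,\omega')$ be the oscillation of $h$ on the product of the $m$-cylinders containing $\omega$ and $\omega'$. Norms of kernels refer to $P\otimes P$. Our assumptions are as follows.
\begin{enumerate}
\item[(A1)] For $r\ge1$, $G\in\sigma(\xi_k:k\le0)$ and $G'\in\sigma(\xi_k:k\ge r)$,
\[
|P(G\cap G')-P(G)P(G')|\le C\theta^rP(G)P(G').
\]
\item[(A2)] The kernel $h\in L_2(P\otimes P)$ is symmetric and degenerate, that is, $\int h(\cdot,\omega')P(d\omega')=0$. Moreover, $\E|h(X_0,X_0)|<\infty$ and $\|v_m\|_2\le C\theta^m$ for $m\ge0$.
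\end{enumerate}
We study $V_n=\frac12\sum_{0\le i,j<n}h(X_i,X_j)$ through the expansion
\[
h=\sum_{m\ge0}\Delta_m,\qquad \Delta_m=h_m-h_{m-1},\qquad h_m=\E(h\mid\F_m\otimes\F_m),\quad h_{-1}=0.
\]
Each $\Delta_m$ is symmetric and degenerate, and $\|\Delta_m\|_2\le C\theta^m$. The first lemma controls a single level.

\begin{lem}\label{l.moment}
Assume \textup{(A1)}. Let $D\in L_2(\F_m\otimes\F_m)$ be symmetric and degenerate, and put
\[
W_n^{m}(D)=\sum_{0\le i<j<n,\ j-i>2m}D(X_i,X_j).
\]
Then, with $C$ independent of $m$ and $D$,
\[
\E\bigl(W_k^m(D)-W_l^m(D)\bigr)^2\le C(m+1)^3\|D\|_2^2\,k(k-l),\qquad 0\le l<k .
\]
\end{lem}

Call $f\in L_2(P)$ \emph{regular} if $\|f-\E(f\mid\F_m)\|_2$ decays exponentially in $m$. Call $f$ \emph{admissible} if it is the sum of a regular function and a function of $\xi_0$ with finite moments of all orders less than two.

\begin{lem}\label{l.linear}
Assume \textup{(A1)} and let $\E f=0$.
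\begin{enumerate}
\item[(i)] If $f\in L_2(\F_m)$, then $\E(\Sigma_nf)^2\le C(m+1)n\|f\|_2^2$. If $f$ is regular, then $\E(\Sigma_nf)^2=O(n)$.
\item[(ii)] If $f$ is admissible, then $\E\max_{k\le n}|\Sigma_kf|=O(n^{3/5})$. Consequently,
\[
\max_{|k-n|\le n^{2/3}}|\Sigma_kf-\Sigma_nf|=o_P(\sqrt n).
\]
\end{enumerate}
\end{lem}

The long-run covariance $\sum_{k\in\Z}\operatorname{cov}(f,f'\circ S^k)$ is a semi-inner product on the centered regular functions. Let $\mathcal H$ be the associated Hilbert space and $J$ the canonical map into it. By Lemma~\ref{l.linear}, $J$ has norm at most $C\sqrt{m+1}$ on the centered functions in $L_2(\F_m)$. Hence
\begin{equation}\label{hhat}
\widehat h=\sum_{m\ge0}(J\otimes J)\Delta_m
\end{equation}
converges in $\mathcal H\otimes\mathcal H$. Let $(\lambda_k)_{k\ge1}$ be the eigenvalues of this symmetric Hilbert--Schmidt operator.

\begin{thm}\label{t.V}
Assume \textup{(A1)} and \textup{(A2)}. Then $\lambda_0=\frac12\sum_{d\in\Z}\E h(X_0,X_d)$ converges absolutely. Under every probability measure $P'\ll P$,
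\[
\frac{V_n}{n}\dto\lambda_0+\frac12\sum_{k\ge1}\lambda_k(Z_k^2-1)
\qquad\text{and}\qquad
\max_{|k-n|\le n^{2/3}}|V_k-V_n|=o_{P'}(n).
\]
\end{thm}

The next assertion will be used to exclude a constant limit.

\begin{lem}\label{l.zero}
Assume \textup{(A1)}, \textup{(A2)} and $\widehat h=0$. Then, for all regular $f$ and $f'$,
\[
\lim_{n\to\infty}\sum_{|i|,|j|\le n}\iint h(S^i\omega,S^j\omega')f(\omega)f'(\omega')\,P(d\omega)P(d\omega')=0 .
\]
\end{lem}

\section{Crossing kernels of billiards}\label{S4}

\subsection{A symbolic representation}

This subsection collects the known facts that we use. For the elementary ones see \cite{CM}.

A collision is described by the arc length $s$ on $\partial Q$ and the angle $\varphi$ with the normal. We identify it with the free flight, or \emph{chord}, that follows it. The collision map preserves $d\mu=\cos\varphi\,ds\,d\varphi/(2|\partial Q|)$, and the mean chord length is $\bar\tau=\pi A/|\partial Q|$. The chords that cross a line element $dl$ at an angle in $d\alpha$ have measure
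\begin{equation}\label{flux}
\bar\tau\,|\sin\alpha|\,dl\,d\alpha/(2\pi A),
\end{equation}
counted with multiplicity.

For polygonal paths $\eta,\eta'$ parametrized by half-open intervals, let $|\eta|$ be the length. Let $\cross(\eta,\eta')$ be the number of pairs of times at which the paths meet transversally in the interior of $Q$. This number is additive in each argument, and $\cross(\eta,\eta)$ is twice the number of self-crossings. Integration of \eqref{flux} gives Crofton's formula
\begin{equation}\label{crofton}
\int\cross(\eta,\chi)\,\mu(d\chi)=c\bar\tau|\eta|
\end{equation}
for paths $\eta$ that do not run along $\partial Q$.

For Sinai tables, let $F$ be the collision map. For the stadium, let $F$ be the first return map to the set of those collisions with a semicircle whose predecessor is not on the same semicircle. Let $\mu_F$ be the normalized restriction of $\mu$ to the domain of $F$. The path from $y$ to $Fy$ is called a \emph{piece} and is identified with $y$.

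In the stadium, the \emph{itinerary} of a piece $\eta$ is the list of semicircles and flat sides that it hits, and its \emph{size} $z(\eta)$ is its number of chords. For a Sinai table, fix a lift of each scatterer to $\R^2$. The itinerary consists of the two scatterers joined by $\eta$ and the lattice translation $\kappa(\eta)$ between their lifts, and $z(\eta)=1+|\kappa(\eta)|$. In all cases $\mu_F(z>x)=O(x^{-2})$; see \cite{BG,SV}.

The map $F$ has a Young tower with exponential tails. This is due to Young \cite{You} under (B3), to Chernov \cite{Ch} under (B2), and to Markarian \cite{Ma} and Chernov and Zhang \cite{CZ05} under (B1); see also \cite[Section~2]{BG}. Coding the natural extension of the base of the tower gives a sequence $(\xi_k)$ as in Section~\ref{S3}, a point $y(\omega)$ and a return time $R=R(\xi_0)\ge1$. Write $\eta_i(\omega)$ for the piece $F^iy(\omega)$, and put $\tilde f=\sum_{0\le i<R}f(\eta_i)$ for a function $f$ of pieces. The following properties hold.
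\begin{enumerate}
\item[(T1)] $y(S\omega)=F^{R}y(\omega)$, $R$ has an exponential tail, and $\E\tilde f=\E R\int f\,d\mu_F$.
\item[(T2)] The itineraries of $\eta_0,\dots,\eta_{R-1}$ are determined by $\xi_0$. If $\omega,\omega'$ lie in one $m$-cylinder, then $F^iy(\omega)$ and $F^iy(\omega')$ are within $C\theta^m$ in the coordinates $(s,\varphi)$, for $0\le i\le R$.
\item[(T3)] All finite words have positive probability. The function $\Psi=\log P(\xi_0\mid\xi_1,\xi_2,\dots)$ varies by at most $C\theta^m$ when $\xi_0,\dots,\xi_m$ are fixed. Thus the one-sided shift is a mixing Gibbs--Markov map, and (A1) holds \cite{AD}.
\item[(T4)] The point $y(\omega)$ is the intersection of a stable curve determined by $(\xi_k)_{k\ge0}$ and an unstable curve determined by $(\xi_k)_{k<0}$. These curves form two continuous families of disjoint curves, and each curve of one family meets each curve of the other exactly once. For Sinai tables they are monotone graphs in $(s,\varphi)$.
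\end{enumerate}
The concatenation $\gamma(\omega)$ of $\eta_0,\dots,\eta_{R-1}$ is called an \emph{excursion}. We put $\rho=|\gamma|$, $\bar\rho=\E\rho$ and $L=\tilde z$.

We need four further results.
\begin{enumerate}
\item[(F1)] (B\'alint and Gou\"ezel \cite[Theorem~1.1]{BG}.) In the stadium, let $f$ be a H\"older function of the collision with $\int f\,d\mu=0$. Suppose that its average $I$ over the perpendicular collisions with the flat sides is nonzero. Then, under $\mu$, the sum of $f$ over $k$ collisions, divided by $\sqrt{k\log k}$, converges in law to $N\bigl(0,\Theta\ell^2I^2/(4(\pi+\ell))\bigr)$.
\item[(F2)] (Sz\'asz and Varj\'u \cite{SV}, Chernov and Zhang \cite{CZ08}; see also \cite{BBM}.) Under (B2), let $\tau$ be the chord length. There is $\epsilon>0$ such that, for every large $u$,
\[
\mu\bigl(\tau>x,\ \tau\circ F^j>\tau^{1-\epsilon}\text{ for some }1\le|j|\le u\log\tau\bigr)=O(x^{-2-\epsilon}).
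\]
The case $j<0$ follows from the case $j>0$ by time reversal.
\item[(F3)] (Gou\"ezel \cite{Go}.) Under (T3), let $f\notin L_2$ be a function of $\xi_0$. If centered and normalized sums of independent copies of $f$ have a nondegenerate limit law, then $\Sigma_nf$ has the same limit with the same constants.
\item[(F4)] (Eagleson \cite{Ea}, Zweim\"uller \cite{Zw}.) Let $S$ be ergodic and $a_n\to\infty$. If $\Sigma_nf/a_n$ converges in law under one probability measure $P'\ll P$, then it has the same limit under all of them.
\end{enumerate}

\subsection{A decomposition of the kernel}

The centered crossing kernel is
\[
K(\eta,\eta')=\cross(\eta,\eta')-c|\eta||\eta'|.
\]
Its large values are described by functions $p_a$ and $u_a$ of pieces, $1\le a\le a_0$.

Under (B1), put $a_0=1$, $B_{11}=-c$ and $\sigma_1^2=2\Theta\ell^2/(\pi A)$. Let $p_1(\eta)$ be twice the number of collisions of $\eta$ with the flat sides. Let $u_1(\eta)$ be half the number of its crossings with the vertical symmetry axis. Every piece traverses the rectangle exactly once, so $u_1\equiv1/2$.

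Under (B2), a chord with $|\kappa|$ above a suitable constant is called \emph{long}. Apart from two end parts of bounded length, a long chord runs through one corridor from one side to the other, and this corridor is determined by the itinerary \cite{Bl,SV}. Let $p_a(\eta)=|\kappa(\eta)|$ if $\eta$ is long and its corridor is $\mathcal C_a$, and $p_a(\eta)=0$ otherwise. With $\zeta_{a,t}$, $0<t<d_a$, denoting the closed geodesics that fill $\mathcal C_a$, put
\[
u_a(\eta)=\frac{1}{|w_a|d_a}\int_0^{d_a}\cross(\eta,\zeta_{a,t})\,dt .
\]
The integral is the transversal distance covered by $\eta$ inside $\mathcal C_a$.

Under (B3), put $a_0=0$, so that all sums over $a$ are empty.

In every case define
\[
g_a(\eta)=u_a(\eta)-c|\eta|,\qquad q_a=p_a-\int p_a\,d\mu_F,\qquad e_a=g_a-\sum_bB_{ab}q_b .
\]
By \eqref{crofton}, these functions are centered under $\mu_F$.

\begin{lem}\label{l.geometry}
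Uniformly over pieces $\eta,\eta'$:
\begin{enumerate}
\item[(i)] $|\eta|=\sum_ap_a(\eta)+O(1)$ and $p_a(\eta)=O(z(\eta))$;
\item[(ii)] $e_a(\eta)=O(1)$;
\item[(iii)] $K(\eta,\eta')=\sum_ap_a(\eta)g_a(\eta')+O(z(\eta'))$.
\end{enumerate}
Consequently, the symmetric degenerate kernel
\begin{equation}\label{Kcirc}
K^\circ=K-\sum_a(q_a\otimes e_a+e_a\otimes q_a)-\sum_{a,b}B_{ab}\,q_a\otimes q_b
\end{equation}
satisfies $|K^\circ(\eta,\eta')|\le C\min\{z(\eta),z(\eta')\}$.
\end{lem}

The minimum of two independent sizes has a tail of order at most $x^{-4}$. This is what makes Section~\ref{S3} applicable.

\begin{lem}\label{l.regular}
The kernel
\[
h(\omega,\omega')=\sum_{i<R(\omega)}\ \sum_{j<R(\omega')}K^\circ\bigl(\eta_i(\omega),\eta_j(\omega')\bigr)
\]
satisfies \textup{(A2)}. The functions $\tilde e_a$ are regular, and $\rho$, $L$ and $\tilde q_a$ are admissible.
\end{lem}

\begin{lem}\label{l.clt}
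Under \textup{(B1)} or \textup{(B2)}, and under every probability measure $P'\ll P$,
\[
(n\log n)^{-1/2}\,(\Sigma_n\tilde q_a)_{a\le a_0}\dto\sqrt{\bar\rho}\,(\sigma_aZ_a)_{a\le a_0}.
\]
\end{lem}

It remains to pass to continuous time. Choose $(\omega,t)$ with $0\le t<\rho(\omega)$ according to $P(d\omega)\,dt/\bar\rho$. By (T1), the state reached from $y(\omega)$ after time $t$ is uniformly distributed, and we take it as the initial state. The law of $\omega$ is absolutely continuous with respect to $P$. Let $\Gamma_n$ be the concatenation of $\gamma(X_0),\dots,\gamma(X_{n-1})$, and let $\nu=\max\{n:\Sigma_n\rho\le t+T\}$.

\begin{lem}\label{l.time}
We have $\nu=T/\bar\rho+O_P(T^{3/5})$ and
\[
N_T-\frac{T^2}{\pi A}=\frac12K(\Gamma_\nu,\Gamma_\nu)+O_P(T).
\]
Under \textup{(B3)} the last error is $o_P(T)$. Under \textup{(B1)}, $\Sigma_\nu\tilde g_1=M_T/2-cT+O_P(1)$.
\end{lem}

\section{Proofs}\label{S5}

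\subsection{Proofs of the main theorems}

We use the Rademacher--Menshov inequality in the following form \cite{Se}. If $\E(Y_k-Y_l)^2\le b(k-l)$ for $0\le l<k\le w$, then $\E\max_{k\le w}(Y_k-Y_0)^2\le bw(\log_22w)^2$.

\begin{proof}[Proof of Theorem~\ref{t.V}]
For $d\ge1$ let $m(d)=\lfloor(d-1)/2\rfloor$ and $\varepsilon_d(\omega)=(h-h_{m(d)})(\omega,S^d\omega)$. Put $\varepsilon_0(\omega)=h(\omega,\omega)/2$. Then
\begin{equation}\label{split}
V_n=\sum_{m\ge0}W_n^m(\Delta_m)+\Xi_n,\qquad
\Xi_n=\sum_{0\le i\le j<n}\varepsilon_{j-i}(X_i).
\end{equation}
The windows of radius $m(d)$ around $0$ and $d$ are disjoint. By (A1), the joint law of the symbols in these windows is at most $C$ times the product law. Since $|h-h_m|\le v_m$ everywhere, $\E|\varepsilon_d|\le C\|v_{m(d)}\|_1\le C\theta^d$. The ergodic theorem, applied for each $d$, now shows that $(\Xi_n-\E\Xi_n)/n\to0$ in $L_1$.

The same argument with $m=\lfloor d/4\rfloor$ gives $\E|(h-h_m)(X_0,X_d)|\le C\theta^d$. Degeneracy and (A1) give $|\E h_m(X_0,X_d)|\le C\theta^{d-2m}$. Thus the series for $\lambda_0$ converges absolutely, and $\E V_n/n\to\lambda_0$.

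Let $\mathcal G$ be an isonormal Gaussian process on $\mathcal H$. Let $I_2$ be the continuous linear map on symmetric tensors with $I_2(x\otimes x)=\mathcal G(x)^2-\|x\|^2$. If $f$ is bounded, centered and $\F_m$-measurable, then
\[
W_n^m(f\otimes f)=\frac12(\Sigma_nf)^2-\frac12\sum_{0\le i,j<n,\ |i-j|\le2m}f(X_i)f(X_j).
\]
The central limit theorem for mixing sequences \cite{Ib} and the ergodic theorem yield
\[
n^{-1}\bigl(W_n^m(f\otimes f)-\E W_n^m(f\otimes f)\bigr)\dto\tfrac12I_2(Jf\otimes Jf).
\]
This holds jointly for finitely many $f$ and $m$. By (F4) it also holds under $P'$.

Each $\Delta_m$ is an $L_2$-limit of finite linear combinations of such kernels $f\otimes f$. By Lemma~\ref{l.moment}, the resulting error in $W_n^m(\Delta_m)/n$ tends to zero in $L_2$, uniformly in $n$. The same lemma gives
\[
\sup_n\frac1n\Bigl\|\sum_{m>M}W_n^m(\Delta_m)\Bigr\|_2\le C\sum_{m>M}(m+1)^{3/2}\theta^m\longrightarrow0\qquad(M\to\infty).
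\]
Centering does not increase these norms, and uniform smallness in probability passes from $P$ to $P'$. By \cite[Theorem~4.2]{Bi}, $(V_n-\E V_n)/n$ converges in law to $\frac12I_2(\widehat h)$. This variable has the law of $\frac12\sum_k\lambda_k(Z_k^2-1)$.

Finally, let $k$ range over $|k-n|\le n^{2/3}$. The maximal increment of $\Xi_k$ has expectation $O(n^{2/3})$. By Lemma~\ref{l.moment} and the Rademacher--Menshov inequality, the maximal increment of the first sum in \eqref{split} has $L_2$-norm $O(n^{5/6}\log n)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{t.stadium} and~\ref{t.infinite}]
Let $V_n$ be formed with the kernel of Lemma~\ref{l.regular}. Summing \eqref{Kcirc} over all pairs of pieces of $\Gamma_n$, we obtain
\begin{equation}\label{identity}
\frac12K(\Gamma_n,\Gamma_n)=V_n+\sum_a\Sigma_n\tilde q_a\,\Sigma_n\tilde e_a+\frac12\sum_{a,b}B_{ab}\,\Sigma_n\tilde q_a\,\Sigma_n\tilde q_b .
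\end{equation}
Put $n=\lfloor T/\bar\rho\rfloor$. By Lemma~\ref{l.time}, $|\nu-n|\le n^{2/3}$ with probability tending to one. Theorem~\ref{t.V} and Lemmas~\ref{l.linear} and~\ref{l.clt} therefore give
\[
V_\nu=O_P(T),\qquad \Sigma_\nu\tilde e_a=O_P(\sqrt T),\qquad
\frac{(\Sigma_\nu\tilde q_a)_a}{\sqrt{T\log T}}\dto(\sigma_aZ_a)_a .
\]
At the index $\nu$, the first two terms on the right of \eqref{identity} are thus $O_P(T\sqrt{\log T})$. By Lemma~\ref{l.time},
\[
\frac{N_T-T^2/(\pi A)}{T\log T}\dto\frac12\sum_{a,b}B_{ab}\sigma_a\sigma_bZ_aZ_b .
\]
This is Theorem~\ref{t.infinite}. In the stadium the limit is $-c\sigma_1^2Z_1^2/2$, as stated in Theorem~\ref{t.stadium}. There $g_1=e_1-cq_1$, so \eqref{identity} can be rewritten as
\[
\frac12K(\Gamma_\nu,\Gamma_\nu)=V_\nu+\frac{(\Sigma_\nu\tilde e_1)^2-(\Sigma_\nu\tilde g_1)^2}{2c}.
\]
Together with Lemma~\ref{l.time} and $\Sigma_\nu\tilde g_1=O_P(\sqrt{T\log T})$, this proves \eqref{parabola}.
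\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.finite}]
Here \eqref{identity} reads $\frac12K(\Gamma_n,\Gamma_n)=V_n$. The convergence follows from Theorem~\ref{t.V} and Lemmas~\ref{l.regular} and~\ref{l.time}. If $\widehat h\ne0$, the limit has an independent summand with a density, and its fourth cumulant is $3\sum_{k\ge1}\lambda_k^4>0$. It remains to prove that $\widehat h\ne0$. We use that
\begin{equation}\label{integer}
h(\omega,\omega')+c\rho(\omega)\rho(\omega')=\cross(\gamma(\omega),\gamma(\omega'))\in\Z .
\end{equation}

\emph{Step 1: a small nonzero combination of lengths.}
The law of $y$ is absolutely continuous by (T1). Hence, for any $m_0$, some $m_0$-cylinder contains sequences $\alpha,\beta$ such that $y(\alpha)$ and $y(\beta)$ lie on different stable curves and on different unstable curves. For $m>m_0$, let $\alpha^-,\beta^-$ be their restrictions to $[-m,-1]$, and let $\alpha^+,\beta^+$ be their restrictions to $[0,m]$. Let $\omega^1,\dots,\omega^4$ arise from $\omega$ by overwriting the coordinates in $[-m,m]$ with
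\[
\alpha^-\alpha^+,\qquad\alpha^-\beta^+,\qquad\beta^-\beta^+,\qquad\beta^-\alpha^+,
\]
respectively. By (T3), these sequences belong to $\Omega$ for almost every $\omega$.

By (T4), the points $y(\omega^r)$ are the corners of a quadrilateral with alternating unstable and stable sides. By (T2), $y(\omega^1)\to y(\alpha)$ and $y(\omega^3)\to y(\beta)$ as $m\to\infty$, uniformly in $\omega$. So the quadrilateral is nondegenerate for large $m$. Its sides are monotone, so its diameter is at most $C\theta^{m_0}$. Put
\[
\mathcal T(\omega)=\lim_{n\to\infty}\sum_{|i|\le n}\sum_{r=1}^4(-1)^r\rho(S^i\omega^r).
\]
This is the classical temporal distance of the quadrilateral, and it equals its area up to sign; cf.\ \cite[Chapter~6]{CM}. Indeed, the chord length satisfies $d\tau=\pm(F^*\varpi-\varpi)$ with $\varpi=\sin\varphi\,ds$. Sum this identity over the forward images of the stable sides and the backward images of the unstable sides. The sums telescope and the images shrink to points. Hence
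\[
|\mathcal T(\omega)|=\Bigl|\oint\varpi\Bigr|=\iint\cos\varphi\,ds\,d\varphi,
\]
with the last integral taken over the quadrilateral. We can thus fix $m_0$ and $m$ such that $0<|\mathcal T|<c^{-1/2}$ almost everywhere.

\emph{Step 2: a contradiction if $\widehat h=0$.}
Let $G_0$ be the $m$-cylinder of $\alpha$, and let $G\subset G_0$ be any cylinder. By (T3), the law of $\omega^r$ under $P(\cdot\mid G)$ has the density
\[
f_{G,r}(\omega)=\frac{\mathbf 1\{\omega=\omega^r,\ \omega^1\in G\}}{P(G)}\exp\sum_{i\le m}\bigl[\Psi(S^i\omega^1)-\Psi(S^i\omega)\bigr].
\]
The terms of this series are $O(\theta^{|i|})$. Splitting it at $i=-k/2$ shows that its oscillation on $k$-cylinders is exponentially small in $k$. So $f_{G,r}$ is bounded and regular.

On $G_0\times G_0$ consider
\[
\Lambda(\omega,\omega')=\sum_{i,j\in\Z}\ \sum_{r,r'=1}^4(-1)^{r+r'}h\bigl(S^i\omega^r,S^j(\omega')^{r'}\bigr).
\]
For $|i|>m$, the four sequences $S^i\omega^r$ lie in one $(|i|-m-1)$-cylinder, and the same holds in the second variable. By (A2) and the boundedness of the densities, the term with index $(i,j)$ has $L_1$-norm $O(\theta^{\max\{|i|,|j|\}})$. So the series converges almost everywhere and in $L_1$.

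Suppose that $\widehat h=0$. Apply Lemma~\ref{l.zero} to $f=\sum_r(-1)^rf_{G,r}$ and $f'=\sum_r(-1)^rf_{G',r}$. It shows that $\Lambda$ has integral zero over $G\times G'$ for all cylinders $G,G'\subset G_0$. Hence $\Lambda=0$ almost everywhere. By \eqref{integer}, $c\mathcal T(\omega)\mathcal T(\omega')$ is then a limit of integers. This contradicts Step~1.
\end{proof}

\subsection{Proofs of auxiliary results}

\begin{proof}[Proof of Lemma~\ref{l.moment}]
Expand the square into terms $\E D(X_i,X_j)D(X_{i'},X_{j'})$ with $l\le j,j'<k$. By (A1), each factor has second moment at most $C\|D\|_2^2$. For each of the four indices take its distance to the nearest of the other three, and let $g$ be the largest of these distances. We claim that
\begin{equation}\label{four}
|\E D(X_i,X_j)D(X_{i'},X_{j'})|\le C\theta^{(g-2m)_+}\|D\|_2^2 .
\end{equation}
If $g-2m$ is bounded above by a fixed constant, this is the Cauchy--Schwarz inequality.

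Otherwise, one window of radius $m$ is at distance $g-2m$ from the other three. Let $G_2$ be an atom for this window. Let $G_1$ and $G_3$ be atoms for the windows to its left and to its right, with $\Omega$ in place of an empty side. By (A1), both $P(G_1\cap G_2\cap G_3)$ and $P(G_2)P(G_1\cap G_3)$ equal
\[
P(G_1)P(G_2)P(G_3)\bigl(1+O(\theta^{g-2m})\bigr).
\]
So the true law has density $1+O(\theta^{g-2m})$ with respect to the law in which the isolated window is independent of the others. Under the latter law the product has mean zero by degeneracy, and its absolute mean is at most $C\|D\|_2^2$. This proves \eqref{four}.

For given $g$, join two indices if their distance is at most $g$. No index is isolated, so there are at most two components. Since $j$ takes at most $k-l$ values, there are at most $C(g+1)^2k(k-l)$ such quadruples. Summing \eqref{four} over $g$ completes the proof.
\end{proof}

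\begin{proof}[Proof of Lemma~\ref{l.linear}]
For $f\in L_2(\F_m)$, (A1) gives $|\operatorname{cov}(f,f\circ S^k)|\le C\theta^{(|k|-2m)_+}\|f\|_2^2$. This proves the first bound in (i). The second follows by summing over the differences $\E(f\mid\F_m)-\E(f\mid\F_{m-1})$.

For the regular part of $f$, the bound in (ii) follows from (i) and the Rademacher--Menshov inequality. Let $f_1(\xi_0)$ be the other part, and put $f_2=f_1\mathbf 1\{|f_1|\le\sqrt n\}$. The moment of order $1.9$ gives $\E f_2^2\le Cn^{0.05}$ and $\E|f_1-f_2|\le Cn^{-0.45}$. After centering, the expected maxima for $f_2$ and $f_1-f_2$ are therefore $O(n^{0.525}\log n)$ and $O(n^{0.55})$. The last assertion follows by stationarity, since $(n^{2/3})^{3/5}=o(\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.zero}]
By degeneracy we may center $f$ and $f'$. Put $f^{(n)}=\sum_{|i|\le n}f\circ S^i$, and define $f'^{(n)}$ in the same way. The sum in the lemma equals $\sum_m\langle\Delta_m,f^{(n)}\otimes f'^{(n)}\rangle$.

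For $|i|>m$, approximate $f$ by $\E(f\mid\F_k)$ with $k=\lfloor(|i|-m-1)/2\rfloor$ and use (A1). This gives $\|\E(f\circ S^i\mid\F_m)\|_2\le C\theta^{|i|-m}$. Hence $\E(f^{(n)}\mid\F_m)$ has norm at most $C(m+1)$ and converges in $L_2$ as $n\to\infty$. The inner product of its limit with a centered $f_0\in L_2(\F_m)$ is $\langle Jf_0,Jf\rangle$.

The $m$th term above is therefore bounded by $C(m+1)^2\theta^m$ and tends to $\langle(J\otimes J)\Delta_m,Jf\otimes Jf'\rangle$. By dominated convergence, the sum tends to $\langle\widehat h,Jf\otimes Jf'\rangle=0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.geometry}]
\emph{The stadium.} A piece consists of a convex polygonal line inscribed in one semicircle, followed by a passage to the other semicircle with $k\ge0$ bounces on the flat sides. The first part has length at most $\pi$. When unfolded, the passage is a segment with horizontal extent at most $\ell+2$ and vertical extent $2k+O(1)$. This proves (i). It also gives $g_1=-cp_1+O(1)$, which is (ii).

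Let $\eta'$ have $k'$ bounces. Outside the rectangle, $\eta$ consists of a convex polygonal line and two segments. Each chord of $\eta'$ crosses this part at most four times.

Inside the rectangle both pieces are graphs over $[0,\ell]$. Their bounces cut $[0,\ell]$ into at most $k+k'+1$ intervals on which both graphs are linear. So there are at most $k+k'+1$ crossings. Conversely, $\eta$ runs from one flat side to the other on each closed interval between two of its consecutive bounces. At most $2k'$ of these intervals contain a bounce of $\eta'$, and each of the others contains a crossing. So there are at least $k-1-2k'$ crossings. Altogether,
\[
\cross(\eta,\eta')=k+O(z(\eta'))=p_1(\eta)u_1(\eta')+O(z(\eta')).
\]
Together with (i), this is (iii).

\emph{Sinai tables.} Assertion (i) holds because $|\eta|=|\kappa(\eta)|+O(1)$. For chords $\eta$ of bounded length, (ii) and (iii) are immediate.

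Let $\eta$ be long in $\mathcal C_a$. Use coordinates $x_1\in\R/|w_a|\Z$ and $x_2\in(0,d_a)$ on this cylinder. Apart from its bounded end parts, $\eta$ is a helix
\[
\{x_2\cot\alpha-x_1\in x_0+|w_a|\Z\},\qquad\text{where }d_a|\cot\alpha|=p_a(\eta)+O(1).
\]
Consider a segment in the cylinder of length at most one, with transversal extent $\delta$. It crosses the helix $\delta|\cot\alpha|/|w_a|+O(1)$ times. The part of $\eta'$ in $\mathcal C_a$ can be cut into $O(z(\eta'))$ such segments. The end parts of $\eta$ contribute $O(z(\eta'))$ crossings. Therefore
\begin{equation}\label{helix}
\cross(\eta,\eta')=p_a(\eta)u_a(\eta')+O(z(\eta')),
\end{equation}
which gives (iii).

The same argument applies with $\zeta_{b,t}$ in place of $\eta'$, with an error $O(1)$. The closed geodesics $\zeta_{b,t}$ and $\zeta_{a,t'}$ cross $|\det(w_a,w_b)|$ times, so $u_a(\zeta_{b,t})=|w_b||\sin(\vartheta_a-\vartheta_b)|$. Integration over $t$ yields
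\[
u_b(\eta)=|\sin(\vartheta_a-\vartheta_b)|\,p_a(\eta)+O(1).
\]
With (i), this is (ii).

\emph{The kernel $K^\circ$.} By the definition of $e_a$,
\[
K^\circ(\eta,\eta')=K(\eta,\eta')-\sum_aq_a(\eta)g_a(\eta')-\sum_ae_a(\eta)q_a(\eta').
\]
By (i)--(iii), this is $O(z(\eta'))$. By symmetry it is also $O(z(\eta))$. Degeneracy follows from \eqref{crofton} and the fact that $q_a$ and $e_a$ are centered.
\end{proof}

The proofs of Lemmas~\ref{l.regular} and~\ref{l.time} need two elementary facts.

\begin{lem}\label{l.stable}
\textup{(i)} Suppose that each endpoint of each of two segments is at distance more than $2\delta$ from the other segment. Then moving the endpoints by at most $\delta$ does not change the number of crossings.

\textup{(ii)} The chords that pass within distance $\delta$ of a given point have $\mu$-measure at most $C\delta$.
\end{lem}

\begin{proof}
For (i), work in the plane, with each pair of lifts in the case of the torus, and move the endpoints linearly. No endpoint ever lies on the other segment. So at each moment the segments are either disjoint or cross transversally at interior points. Both conditions are open, and hence the same one holds throughout.

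For (ii), take a square of side $3\delta$ centered at the point. A chord that meets it either has an endpoint in it or crosses one of its sides. The first event has measure $O(\delta)$ because $s$ is uniformly distributed. The second has measure $O(\delta)$ by \eqref{crofton}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.regular}]
\emph{Moments.} For $1<r<2$, H\"older's inequality gives $L\le R\,(\sum_{i<R}z(\eta_i)^r)^{1/r}$. The second factor is in $L_r$ by (T1), and $R$ has all moments. Hence $L$ has all moments of order less than two. By Lemma~\ref{l.geometry}, the inequality $\min\{z,z'\}\le\sqrt{zz'}$ and the Cauchy--Schwarz inequality,
\[
|h(\omega,\omega')|\le C\sqrt{R(\omega)L(\omega)}\,\sqrt{R(\omega')L(\omega')} .
\]
This bound depends only on $\xi_0(\omega)$ and $\xi_0(\omega')$. It lies in $L_3(P\otimes P)$ and is integrable on the diagonal. In particular, $\sup_m\|v_m\|_3<\infty$. Degeneracy of $h$ follows from that of $K^\circ$ and (T1).

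\emph{Closeness of collision points.} Put $\delta=\theta^m$, with $\theta$ from (T2). Call $\omega$ \emph{good} if $L(\omega)\le\delta^{-1/8}$ and all chords of $\gamma(\omega)$ start with $\cos\varphi\ge\delta^{1/8}$. By Markov's inequality and (T1), this fails with probability $O(\delta^{1/8})$.

Let $\omega$ be good, and let $\bar\omega$ lie in its $m$-cylinder. We claim that corresponding collisions of $\gamma(\omega)$ and $\gamma(\bar\omega)$ are within $C\delta^{3/4}$, in position and in angle. For Sinai tables this is contained in (T2).

In the stadium, corresponding pieces have the same itinerary, and their initial and final collisions are within $C\delta$. On a semicircle the collision map is $(s,\varphi)\mapsto(s+\pi-2\varphi,\varphi)$, with $s$ read modulo $2\pi$. So all corresponding collisions with semicircles are within $CL\delta$. The unfolded passages are thus segments of length at least $\ell$ whose endpoints are within $CL\delta$. Their directions differ by $O(L\delta)$. Their intersections with an unfolded flat side differ by at most $CL\delta/\cos\varphi\le C\delta^{3/4}$. This proves the claim.

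\emph{Oscillations.} The length of a chord and the functions $u_a$ under (B2) are Lipschitz functions of the lifted endpoints, and $u_1$ is constant under (B1). Hence, on the cylinder of a good $\omega$, the functions $\rho$, $\tilde e_a$ and $\tilde q_a$ are $O(\delta^{-1/8})$ and oscillate by $O(L\delta^{3/4})=O(\delta^{5/8})$. The kernel $h$ equals $\cross(\gamma(\omega),\gamma(\omega'))$ minus a linear combination of tensor products of these functions. For good $\omega,\omega'$, these products oscillate by $O(\delta^{1/2})$.

By Lemma~\ref{l.stable}(i), the crossing number is constant on the product of the two cylinders, unless a collision point of one excursion lies within $C\delta^{3/4}$ of the other excursion. An excursion has at most $L+1$ collision points. By Lemma~\ref{l.stable}(ii) and (T1), the exceptional event has $P\otimes P$-measure $O(\delta^{3/4})$.

We have shown that $v_m=O(\delta^{1/2})$ outside a set of measure $O(\delta^{1/8})$. H\"older's inequality and the $L_3$-bound give $\|v_m\|_2=O(\delta^{1/48})$. This proves (A2).

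By Lemma~\ref{l.geometry}, the functions $\tilde e_a$ and $\rho-\sum_a\tilde p_a$ are bounded by $CR$. They oscillate by $O(\delta^{5/8})$ on the cylinder of a good $\omega$, so they are regular. Finally, $L$, $\tilde p_a$ and $\tilde q_a$ are functions of $\xi_0$ bounded by $CL$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.time}]
The events $\{\nu\ge k\}$ and $\{\Sigma_k\rho\le t+T\}$ coincide. So the first assertion follows from Lemma~\ref{l.linear}(ii), applied to $\rho-\bar\rho$.

Let $\alpha$ and $\beta$ be the parts of the trajectory of $y(\omega)$ over the time intervals $[0,t)$ and $[\Sigma_\nu\rho,t+T)$. They are contained in $\gamma(X_0)$ and $\gamma(X_\nu)$. The measure $P(d\omega)\,dt/\bar\rho$ is invariant under the suspension flow, so $X_\nu$ has the same law as $X_0$. Hence $\alpha$ and $\beta$ can be cut into $O_P(1)$ segments of length at most one. This gives the assertion on $M_T$.

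By additivity in both arguments,
\begin{align*}
N_T-\frac{cT^2}{2}&=\frac12K(\Gamma_\nu+\beta-\alpha,\Gamma_\nu+\beta-\alpha)\\
&=\frac12K(\Gamma_\nu,\Gamma_\nu)+K(\beta,\Gamma_\nu)-K(\alpha,\Gamma_\nu)+O_P(1).
\end{align*}
Let $\zeta$ range over the subsegments of chords with $|\zeta|\le1$. Then $|K(\zeta,\eta)|\le Cz(\eta)$. By the ergodic theorem, $\sup_\zeta|K(\zeta,\Gamma_n)|\le C\Sigma_nL=O(n)$ almost surely. This proves the bound $O_P(T)$.

Under (B3) we show that this supremum is $o(n)$. Given $\delta>0$, choose finitely many of the segments such that each $\zeta$ is within $\delta$ of a chosen $\zeta'$, in the sense of lifted endpoints. By Lemma~\ref{l.stable}(i), $\cross(\zeta,\chi)=\cross(\zeta',\chi)$ unless the chord $\chi$ passes within $2\delta$ of an endpoint of $\zeta'$, or has an endpoint within $2\delta$ of $\zeta'$. The first set of chords has measure $O(\delta)$. The second has measure $O(\sqrt\delta)$, since the curvature of $\partial Q$ is bounded away from zero.

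Crossing numbers of chords are bounded under (B3), and $K(\zeta',\cdot)$ is centered by \eqref{crofton}. The ergodic theorem, applied to the finitely many $\zeta'$ and their exceptional sets, gives
\[
\limsup_{n\to\infty}\ \frac1n\sup_\zeta|K(\zeta,\Gamma_n)|\le C\sqrt\delta\qquad\text{almost surely}.
\]
Now let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l.clt}]
By (F4) and the Cram\'er--Wold device, it suffices to treat linear combinations under one measure $P'\ll P$.

\emph{The stadium.} Choose a smooth function $f$ of $\varphi$ that equals one near zero, vanishes for $|\varphi|\ge\pi/4$, and satisfies $\int f\,d\mu=0$. Then $I=1$ in (F1). Extend $f$ to pieces by summing over their chords.

A piece has at most two successive collisions with a semicircle at an angle $|\varphi|<\pi/4$. If it has $k\ge2$ bounces on the flat sides, their common angle satisfies $2(k-1)\tan|\varphi|\le\ell$. Hence $f(\eta)=p_1(\eta)/2+O(1)$. The centered function $\tilde q_1-2\tilde f$ is therefore bounded by $CR$, and it is regular by the argument in the proof of Lemma~\ref{l.regular}. Thus $\tilde f$ is admissible, and
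\begin{equation}\label{qf}
\Sigma_n\tilde q_1=2\Sigma_n\tilde f+O_P(\sqrt n).
\end{equation}

Choose $(\omega,j)$, $0\le j<L(\omega)$, according to $P$ times counting measure, divided by $\E L$. By (T1), the $j$th chord of $\gamma(\omega)$ has law $\mu$. As in the proof of Lemma~\ref{l.time}, the sum of $f$ over the next $\lfloor n\E L\rfloor$ chords equals $\Sigma_{\nu'}\tilde f+O_P(1)$, where $\nu'=n+O_P(n^{3/5})$. By Lemma~\ref{l.linear}(ii), this is $\Sigma_n\tilde f+o_P(\sqrt n)$.

Now (F1) and \eqref{qf} show that, under $dP'=L\,dP/\E L$, the variable $\Sigma_n\tilde q_1/\sqrt{n\log n}$ is asymptotically centered normal with variance
\[
\E L\,\frac{\Theta\ell^2}{\pi+\ell}=\frac{\bar\rho}{\bar\tau}\,\frac{\Theta\ell^2}{\pi+\ell}=\bar\rho\,\frac{2\Theta\ell^2}{\pi A}=\bar\rho\sigma_1^2 .
\]

\emph{Infinite horizon.} A long chord that enters $\mathcal C_a$ at angle $\alpha$ has $p_a=d_a/|\sin\alpha|+O(1)$. The corridor has two boundary lines of length $|w_a|$ and can be traversed in two directions. So \eqref{flux} gives
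\begin{equation}\label{tail}
\mu(p_a>x)\sim\frac{4|w_a|\bar\tau}{2\pi A}\int_0^{d_a/x}\sin\alpha\,d\alpha\sim\bar\tau\sigma_a^2x^{-2}.
\end{equation}

Let $\eta_*$ be the first longest chord of the excursion. Put $\tau_*=|\eta_*|$ and $Y=\rho-\tau_*$. By (T1), $P(\tau_*>x)=O(x^{-2})$. We show that $Y\in L_2$ by distinguishing three events, with $u$ large and $\epsilon$ from (F2).
\begin{itemize}
\item If $R>u\log\tau_*$, then $Y\le Re^{R/u}$. This bound is in $L_2$ for large $u$.
\item If $R\le u\log\tau_*$ and all other chords have length at most $\tau_*^{1-\epsilon}$, then $Y\le u\tau_*^{1-\epsilon}\log\tau_*$. This bound is in $L_2$.
\item On the remaining event, $Y\le u\tau_*\log\tau_*$. By (T1) and (F2), the intersection of this event with $\{\tau_*>x\}$ has probability $O(x^{-2-\epsilon})$. So $Y$ is square integrable there as well.
\end{itemize}

Let $f=\sum_at_ap_a$, where not all $t_a$ vanish. Then $|\tilde f-f(\eta_*)|\le CY$, and $P(Y>x)=o(x^{-2})$. The number of chords other than $\eta_*$ with $|f|>x$ is at most $(CY/x)^2\mathbf 1\{CY>x\}$, whose expectation is $o(x^{-2})$. By (T1),
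\[
P(\pm f(\eta_*)>x)=\E R\;\mu(\pm f>x)+o(x^{-2}).
\]
The functions $p_a$ have disjoint supports, and $\bar\tau\E R=\bar\rho$. With \eqref{tail} we obtain
\[
x^2P(\pm\tilde f>x)\longrightarrow\bar\rho\sum_{a:\,\pm t_a>0}t_a^2\sigma_a^2 .
\]
The second moment of $\tilde f$ truncated at $x$ is thus asymptotic to $2\bar\rho\sum_at_a^2\sigma_a^2\log x$. Hence centered sums of $n$ independent copies of $\tilde f$, divided by $\sqrt{n\log n}$, converge in law to $N(0,\bar\rho\sum_at_a^2\sigma_a^2)$. Since $\tilde f$ is a function of $\xi_0$, (F3) gives the same limit for $\Sigma_n(\tilde f-\E\tilde f)$.

Finally, $\sum_at_a\tilde q_a$ differs from $\tilde f-\E\tilde f$ by a multiple of $R-\E R$. The partial sums of this difference are $O_P(\sqrt n)$ by Lemma~\ref{l.linear}(i).
\end{proof}

\begin{thebibliography}{99}
\bibitem{AD} Aaronson, J. and Denker, M. (2001). Local limit theorems for partial sums of stationary sequences generated by Gibbs--Markov maps. \emph{Stoch. Dyn.} \textbf{1} 193--237.
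\bibitem{Ba} Babbel, B. (1989). Invariance principles for $U$-statistics and von Mises functionals. \emph{J. Statist. Plann. Inference} \textbf{22} 337--354.
\bibitem{BBM} B\'alint, P., Butterley, O. and Melbourne, I. (2019). Polynomial decay of correlations for flows, including Lorentz gas examples. \emph{Comm. Math. Phys.} \textbf{368} 55--111.
\bibitem{BG} B\'alint, P. and Gou\"ezel, S. (2006). Limit theorems in the stadium billiard. \emph{Comm. Math. Phys.} \textbf{263} 461--512.
\bibitem{Bi} Billingsley, P. (1968). \emph{Convergence of Probability Measures}. New York: Wiley.
\bibitem{Bl} Bleher, P.M. (1992). Statistical properties of two-dimensional periodic Lorentz gas with infinite horizon. \emph{J. Stat. Phys.} \textbf{66} 315--373.
\bibitem{BBD} Borovkova, S., Burton, R. and Dehling, H. (2001). Limit theorems for functionals of mixing processes with applications to $U$-statistics and dimension estimation. \emph{Trans. Amer. Math. Soc.} \textbf{353} 4261--4318.
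\bibitem{Ch} Chernov, N. (1999). Decay of correlations and dispersing billiards. \emph{J. Stat. Phys.} \textbf{94} 513--556.
\bibitem{CM} Chernov, N. and Markarian, R. (2006). \emph{Chaotic Billiards}. Providence, RI: Amer. Math. Soc.
\bibitem{CZ05} Chernov, N. and Zhang, H.-K. (2005). Billiards with polynomial mixing rates. \emph{Nonlinearity} \textbf{18} 1527--1553.
\bibitem{CZ08} Chernov, N. and Zhang, H.-K. (2008). Improved estimates for correlations in billiards. \emph{Comm. Math. Phys.} \textbf{277} 305--321.
\bibitem{DG} Denker, M. and Gordin, M. (2014). Limit theorems for von Mises statistics of a measure preserving transformation. \emph{Probab. Theory Related Fields} \textbf{160} 1--45.
\bibitem{DEIZ} Dong, A., Edsey, C., Iwai, S. and Zaharescu, A. (2026). Self-intersection points of billiard trajectories in a square with small pockets. arXiv:2609.29659.
\bibitem{Ea} Eagleson, G.K. (1976). Some simple conditions for limit theorems to be mixing. \emph{Teor. Veroyatnost. i Primenen.} \textbf{21} 653--660.
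\bibitem{Go} Gou\"ezel, S. (2010). Characterization of weak convergence of Birkhoff sums for Gibbs--Markov maps. \emph{Israel J. Math.} \textbf{180} 1--41.
\bibitem{Ib} Ibragimov, I.A. (1962). Some limit theorems for stationary processes. \emph{Theory Probab. Appl.} \textbf{7} 349--382.
\bibitem{La} Lalley, S.P. (2014). Statistical regularities of self-intersection counts for geodesics on negatively curved surfaces. \emph{Duke Math. J.} \textbf{163} 1191--1261.
\bibitem{Le} Leucht, A. (2012). Degenerate $U$- and $V$-statistics under weak dependence: Asymptotic theory and bootstrap consistency. \emph{Bernoulli} \textbf{18} 552--585.
\bibitem{LMM} Lima, Y., Matheus, C. and Melbourne, I. (2025). Nonstandard functional central limit theorem for nonuniformly hyperbolic dynamical systems, including Bunimovich stadia. arXiv:2507.03204.
\bibitem{Ma} Markarian, R. (2004). Billiards with polynomial decay of correlations. \emph{Ergodic Theory Dynam. Systems} \textbf{24} 177--197.
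\bibitem{Mu} M\"uller, S. (2005). Periodic-orbit approach to universality in quantum chaos. arXiv:nlin/0512058.
\bibitem{Pe} P\`ene, F. (2013). Self-intersections of trajectories of Lorentz process. arXiv:1304.0884.
\bibitem{Ph} Phalempin, M. (2022). Limit theorems for self-intersecting trajectories in $\Z$-extensions. arXiv:2201.01980.
\bibitem{Se} Serfling, R.J. (1970). Moment inequalities for the maximum cumulative sum. \emph{Ann. Math. Statist.} \textbf{41} 1227--1234.
\bibitem{SR} Sieber, M. and Richter, K. (2001). Correlations between periodic orbits and their r\^ole in spectral statistics. \emph{Phys. Scripta} \textbf{T90} 128--133.
\bibitem{SV} Sz\'asz, D. and Varj\'u, T. (2007). Limit laws and recurrence for the planar Lorentz process with infinite horizon. \emph{J. Stat. Phys.} \textbf{129} 59--80.
\bibitem{Yos} Yoshihara, K. (1976). Limiting behavior of $U$-statistics for stationary, absolutely regular processes. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{35} 237--252.
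\bibitem{You} Young, L.-S. (1998). Statistical properties of dynamical systems with some hyperbolicity. \emph{Ann. of Math.} \textbf{147} 585--650.
\bibitem{Zw} Zweim\"uller, R. (2007). Mixing limit theorems for ergodic transformations. \emph{J. Theoret. Probab.} \textbf{20} 1059--1071.
\end{thebibliography}

\end{document}
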